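\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmK}{\mathrm K}
\newcommand{\calB}{\mathcal B}
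\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\wt}{\widetilde}

\title[Sally modules beyond Goto rings]{Sally modules of extended canonical ideals beyond Goto rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Endo described the Sally module and the Hilbert function of an extended canonical ideal $J$ of a Cohen-Macaulay local ring $A$ when the reduction number of $J$ is at most $2$, that is, when $A$ is a Goto ring. We study them with no assumption on the reduction number. If $\dim A\ge 2$, we prove that $\rme_2(J)\ge \rme_1(J)-\rme_0(J)+\ell_A(A/J)$, with equality exactly in the Goto case. We also prove that the Sally module is Cohen-Macaulay whenever its rank is at most $5$, and we determine the Hilbert function in that range. The bound $5$ is optimal: in every dimension $d\ge2$ and every rank at least $6$, there is an extended canonical ideal whose Sally module is not Cohen-Macaulay.
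\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

The aim of this paper is to find out how much of the structure theory of Goto rings survives when the bound on the reduction number is dropped, and to recognize Goto rings from their Hilbert coefficients.

Almost Gorenstein rings go back to V. Barucci and R. Fr\"oberg \cite{BF}. The notion was extended to all one-dimensional Cohen-Macaulay local rings in \cite{GMP} and to higher dimension in \cite{GTT}. T. D. M. Chau, S. Goto, S. Kumashiro, and N. Matsuoka \cite{CGKM} then studied one-dimensional rings whose canonical ideals have Sally modules of rank two. N. Endo \cite{E} brought these classes together as follows.

Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d>0$ with a canonical ideal $I$, so that $I\ne A$ and $I\cong\rmK_A$.

\begin{defn}[\cite{E}]
Let $Q=(a_1,\dots,a_d)$ be a parameter ideal with $a_1\in I$. If $Q$ is a reduction of $J=I+Q$, then $J$ is an {\it extended canonical ideal}. Its {\it Sally module} is $\calS_Q(J)=\bigoplus_{i\ge1}J^{i+1}/Q^iJ$. The ring $A$ is {\it $n$-Goto with respect to $Q$} if $J^3=QJ^2$ and $\calS_Q(J)$ has rank $n$.
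\end{defn}

For an arbitrary extended canonical ideal we put
$$
n=\ell_A(J^2/QJ),\qquad \rho=\rank\calS_Q(J)=\rme_1(J)-\rme_0(J)+\ell_A(A/J).
$$
Endo proved that $A$ is Goto with respect to $Q$ if and only if the $\m$-adic filtration of $\calS_Q(J)$ has quotients that are direct sums of copies of $\calB(-1)$, where $\calB=A[Qt]/\m A[Qt]$ (\cite[Theorem 10.8]{E}). In that case $\calS_Q(J)$ is Cohen-Macaulay, the Hilbert function is known, and $\rme_2(J)=\rho=n$ when $d\ge2$ (\cite[Lemma 2.4, Corollary 10.9]{E}). Two questions remain. Does the Hilbert polynomial of $J$ force the Goto property? Is $\calS_Q(J)$ Cohen-Macaulay without the hypothesis $J^3=QJ^2$?

Both questions have a history for other $\m$-primary ideals $J$. The Sally module, introduced by W. V. Vasconcelos \cite{V}, can fail to be Cohen-Macaulay already in rank one (\cite{GNO}). For integrally closed $J$, one has $\rho\ge n$, with equality if and only if $J^3=QJ^2$ (\cite{EV}, \cite[Section 2]{OR}). K. Ozeki and M. E. Rossi \cite{OR} described the next case $\rho=n+1$, in which the Cohen-Macaulay property can fail. For integrally closed $J$ one also has the inequality $\rme_2(J)\ge\rho$ of S. Itoh \cite{I}, which extends a two-dimensional result of J. Sally. G. Valla conjectured that equality for $J=\m$ forces $\gr_\m(A)$ to be Cohen-Macaulay. H.-J. Wang disproved this with a two-dimensional ring in which $n=2$, $\rho=\rme_2(\m)=3$, and $\depth\gr_\m(A)=0$ (\cite[Example 3.10]{CPR}). Positive results are known for normal ideals (\cite{CPR}) and under conditions on the type (\cite{MP,PS}). These theorems do not cover extended canonical ideals, which are never integrally closed when $n>0$ (Remark \ref{notclosed}).

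Our results are arranged as follows. Section \ref{sec2} collects the known facts we use and reduces everything to dimension two. Section \ref{sec3} treats that dimension. Its key result, Proposition \ref{key}, uses canonical duality to show that $J^2$ is Ratliff-Rush closed when the image of $J$ in $A/(Q:_AJ)$ has length at most one.

Section \ref{sec4} answers the first question. Theorem \ref{main1} shows that $n\le\rho\le\rme_2(J)$ for $d\ge2$, and that
$$
\rho=n\iff \rme_2(J)=\rho\iff J^3=QJ^2\iff \calS_Q(J)\cong \rmK_{A/(Q:_AJ)}[X_1,\dots,X_d](-1).
$$
This gives a converse to \cite[Corollary 10.9]{E}, and it replaces the exact sequences of \cite[Theorem 10.8]{E} by one isomorphism. In particular, the implication $\rme_2(J)=\rho\Rightarrow J^3=QJ^2$, which fails for maximal ideals, holds for extended canonical ideals.

Sections \ref{sec5} and \ref{sec6} answer the second question. By Theorem \ref{main2}, the module $\calS_Q(J)$ is Cohen-Macaulay as soon as
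$$
\rho\le5,\qquad\text{or}\qquad \rho\le n+1,\qquad\text{or}\qquad n\le2,
$$
whatever the reduction number is. Corollary \ref{hilb} extends Endo's filtration and Hilbert function to these cases. In the other direction, Corollary \ref{sharp} gives a Sally module that is not Cohen-Macaulay for every $d\ge2$ and every pair $(n,\rho)$ with $n\ge4$ and $\rho\ge n+2$. So the bounds $\rho\le5$ and $\rho\le n+1$ are optimal. The examples also show that Endo's hypothesis cannot be weakened to $J^4=QJ^3$. The only pairs we leave undecided are those with $n=3$ and $\rho\ge6$.

We write $k=A/\m$, and $\ell_A(-)$, $\mu_A(-)$, $\rme_i(J)$ for length, minimal number of generators, and Hilbert coefficients. The canonical module of a ring $R$ is $\rmK_R$, and it is understood to be zero for the zero ring. The zero module counts as Cohen-Macaulay. The Ratliff-Rush closure of $J^i$ is $\wt{J^i}=\bigcup_{m\ge1}(J^{i+m}:_AJ^m)$. A colon without a subscript is taken in the total ring of fractions.

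\section{Preliminaries}\label{sec2}

\begin{setup}\label{setup}
Let $(A,\m)$, $I$, $Q=(a_1,\dots,a_d)$, and $J=I+Q$ be as in the introduction, with $a_1\in I$ and $Q$ a reduction of $J$. Put
$$
\q=(a_2,\dots,a_d),\quad \fkc=Q:_AJ,\quad \calT=A[Qt],\quad \p=\m\calT,\quad \calB=\calT/\p,\quad \calS=\calS_Q(J).
$$
Let $w_i=\ell_A(J^{i+1}/QJ^i)$, $n=w_1$, and $\rho=\rank\calS=\ell_{\calT_\p}(\calS_\p)$. We identify $\calT/Q\calT$ with the polynomial ring $(A/Q)[X_1,\dots,X_d]$.
\end{setup}

The following holds for every $\m$-primary ideal $J$ having a parameter ideal $Q$ as a reduction.

\begin{fact}\label{fact}
\begin{enumerate}
\item {\rm(\cite{V,GNO}; see \cite[Fact 2.3]{E})} One has $\rho=\rme_1(J)-\rme_0(J)+\ell_A(A/J)$, and for all $m\ge0$
$$
\ell_A(A/J^{m+1})=\rme_0(J)\binom{m+d}{d}-[\rme_0(J)-\ell_A(A/J)]\binom{m+d-1}{d-1}-\ell_A(\calS_m).
$$
\item {\rm(\cite[Theorem 4.7]{HM}, \cite{VP})} One has $\rho\le\sum_{i\ge1}w_i$. Equality holds if and only if $\calS$ is Cohen-Macaulay, if and only if $\depth\gr_J(A)\ge d-1$.
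\item {\rm(\cite[Lemma 2.2]{HM}, \cite[Chapter 1]{RV2})} Let $d\ge2$ and let $b\in J$ be superficial for $J$. Then $J^{m+1}:_Ab=J^m$ for $m\gg0$, and $\rme_i(J/(b))=\rme_i(J)$ for $i<d$. If $\gr_{J/(b)}(A/(b))$ has depth $\delta>0$, then $\depth\gr_J(A)=\delta+1$.
\item {\rm(\cite[Proposition 4.6]{HM}, \cite[(3.1)]{RV2})} Let $d=2$, let $k$ be infinite, and put $\wt w_i=\ell_A(\wt{J^{i+1}}/Q\wt{J^i})$. Then $\rme_1(J)=\sum_{i\ge0}\wt w_i$ and $\rme_2(J)=\sum_{i\ge1}i\,\wt w_i$.
\end{enumerate}
\end{fact}

The filtration in the next lemma is due to M. Vaz Pinto \cite{VP}.

\begin{lem}\label{filtration}
Suppose that $\calS$ is Cohen-Macaulay. Let $\calS^{(i)}$ be the submodule generated by the elements of degree at most $i$. Then
$$
\calS^{(i)}/\calS^{(i-1)}\cong (J^{i+1}/QJ^i)[X_1,\dots,X_d](-i)\qquad(i\ge1).
$$
Hence $\ell_A(\calS_m)=\sum_{i=1}^mw_i\binom{m-i+d-1}{d-1}$, and $\rme_2(J)=\sum_{i\ge1}iw_i$ if $d\ge2$.
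\end{lem}

\begin{proof}
The left side is generated by its component $J^{i+1}/QJ^i$ of degree $i$, which is killed by $Q$. So the right side maps onto it. The right side has rank $w_i$ and no associated prime other than $\p$. As $\rho=\sum_i w_i$, every kernel has rank zero and therefore vanishes. The value of $\rme_2(J)$ follows from Fact \ref{fact} (1).
\end{proof}

We now use that $I$ is canonical.

\begin{lem}\label{duality}
The following hold.
\begin{enumerate}
\item $Q\cap I=(a_1)+\q I$. For $m\ge0$, $J^{m+1}\cap I=IJ^m$ and $\calS_m\cong IJ^m/IQ^m$.
\item $J^2/QJ\cong\rmK_{A/\fkc}$. Hence $n=\ell_A(A/\fkc)$ and $QJ:_AJ^2=\fkc$.
\item If $z\in I$ and $\fkc z\subseteq QI$, then $z\in J^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $A/I$ is Gorenstein of dimension $d-1$ (\cite[Proposition 3.3.18]{BH}), so $a_2,\dots,a_d$ is a regular sequence on it. Thus $\q^m\cap I=\q^mI$ for all $m$. Now (1) follows from $J^{m+1}=IJ^m+\q^{m+1}$ and $Q^mJ=IQ^m+\q^{m+1}$.

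The module $E=I/QI$ is the injective hull of $k$ over $A/Q$, and $J^2/QJ\cong JE$ by (1). Since $E$ is faithful over $A/Q$, the annihilator of $JE$ is $\fkc$. Matlis duality gives $JE=(0):_E\fkc\cong\rmK_{A/\fkc}$, which proves (2) and (3).
\end{proof}

\begin{rem}\label{notclosed}
If $n>0$, then $JE$ and the submodule of $E$ generated by $a_1$ are both nonzero, so both contain the socle of $E$. It follows that $Q\cap J^2\ne QJ$. In particular $J$ is not integrally closed, since integrally closed ideals satisfy $Q\cap J^2=QJ$ (see \cite[Section 2]{OR}).
\end{rem}

\begin{lem}\label{reduce}
There are $A'$, $I'$, $Q'=(a,b)$, $J'$ as in Setup \ref{setup} such that $\dim A'=2$, the residue field of $A'$ is infinite, $a\in I'$, the element $b$ is superficial for $J'$, and the following hold.
\begin{enumerate}
\item $J'$ has the same $n$ and $\rho$ as $J$. If $d\ge2$, then $\rme_2(J')=\rme_2(J)$.
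\item $\ell_{A'}(J'^{\,i+1}/Q'J'^{\,i})\le w_i$ for all $i$.
\item If $\calS_{Q'}(J')$ is Cohen-Macaulay, then so is $\calS$.
\end{enumerate}
\end{lem}

\begin{proof}
The extension $A\to A[X]_{\m A[X]}$ changes none of the invariants, so we may assume that $k$ is infinite. Passing to $A[[X]]$, $IA[[X]]$, and $(Q,X)$ keeps $\rho$ and all $w_i$, and replaces $\gr_J(A)$ by a polynomial ring over it. So we may assume $d\ge2$.

As $Q$ is a reduction of $J$, a general element of $Q$ is superficial for $J$. Changing $a_2,\dots,a_d$ while keeping $a_1$ and $Q$, we may assume that $a_d$ is superficial. If $d=2$ we are done. If $d\ge3$, pass to $A/(a_d)$. The image of $I$ is isomorphic to $I/a_dI$, hence is a canonical ideal. The ring $A/\fkc$ does not change, so neither does $n$. The remaining assertions follow from Fact \ref{fact} (1)--(3) and induction on $d$.
\end{proof}

\section{Extended canonical ideals in dimension two}\label{sec3}

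\begin{setup}\label{setup2}
In addition to Setup \ref{setup}, assume that $d=2$, that $k$ is infinite, and that $Q=(a,b)$ with $a\in I$ and $b$ superficial for $J$. Put $\wt w_i=\ell_A(\wt{J^{i+1}}/Q\wt{J^i})$.
\end{setup}

This setup is in force throughout the section.

\begin{lem}\label{RR}
For $i\ge1$ we have $\wt{J^i}=(b^i)+(\wt{J^i}\cap I)$. Hence $\wt J=J$, and
$$
\wt w_1=n+\ell_A(\wt{J^2}/J^2),\qquad \rho=\sum_{i\ge1}\wt w_i,\qquad \rme_2(J)=\sum_{i\ge1}i\,\wt w_i.
$$
\end{lem}

\begin{proof}
Let $z\in\wt{J^i}$. Then $b^mz\in J^{i+m}\subseteq(b^{i+m})+I$ for some $m$. Since $b$ is regular on $A/I$, we get $z\in(b^i)+I$. This proves the first assertion. Now $\wt w_0=\rme_0(J)-\ell_A(A/J)$, and Fact \ref{fact} (1), (4) give the rest.
\end{proof}

\begin{prop}\label{key}
If $\ell_A((J+\fkc)/\fkc)\le1$, then $\wt{J^2}=J^2$.
\end{prop}

\begin{proof}
Consider the ideal $C=I/(a)$ of $A/(a)$, on which $b$ is regular. Since $Q\cap I=(a)+bI$, we have $\fkc=\{y\in A\mid yC\subseteq bC\}$. So for each $y\in\fkc$ there is a unique endomorphism $\theta_y$ of $C$ with $b\,\theta_y(x)=yx$ for all $x\in C$. Let
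$$
C_0=(I\cap\fkc)/(a)=\{x\in C\mid xC\subseteq bC\}.
$$
If $x\in C_0$, then $b\,\theta_y(x)C=yxC\subseteq b^2C$, so $\theta_y(x)\in C_0$. Thus $\theta_y$ induces an endomorphism $\chi(y)$ of $V=C/C_0\cong(J+\fkc)/\fkc$.

Put $\fkc'=\{y\in\fkc\mid\chi(y)=0\}$. The map $\chi$ is $A$-linear and $\chi(b)$ is the identity. Since $\ell_A(V)\le1$, every endomorphism of $V$ is a scalar. Hence $\fkc=\fkc'+(b)$.

\begin{claim*}
$\fkc'J\subseteq(a)+b\fkc'$.
\end{claim*}

\begin{proof}[Proof of Claim]
Let $y\in\fkc'$ and $x\in I$. As $\chi(y)=0$, we have $yx\equiv b\beta$ modulo $(a)$ for some $\beta\in I\cap\fkc$. It is enough to show $\chi(\beta)=0$. Since $x$ is integral over $Q$, there is a congruence
$$
x^r\equiv\sum_{i=1}^rc_ib^ix^{r-i}\pmod{(a)}
$$
with $c_i\in A$. Multiplying by $y^r$ and cancelling $b^r$, we obtain $\beta^r\equiv\sum_{i=1}^rc_iy^i\beta^{r-i}$. Let both sides act on $C$ and cancel $b^r$ again. This gives $\theta_\beta^r=\sum_{i=1}^rc_i\theta_y^i\theta_\beta^{r-i}$. Therefore $\chi(\beta)^r=0$, and so $\chi(\beta)=0$.
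\end{proof}

By the claim, $\fkc'J^m\subseteq(a)+b^m\fkc'$ for all $m$. Let $z\in\wt{J^2}\cap I$ and choose $m$ with $b^mz\in J^{m+2}\cap I=IJ^{m+1}$. Then
$$
b^m\fkc'z\subseteq aI+b^{m+1}I.
$$
Since $I$ is a maximal Cohen-Macaulay module, $b$ is regular on $I/aI$. Hence $\fkc'z\subseteq QI$. Also $bz\in QI$, so $\fkc z\subseteq QI$, and $z\in J^2$ by Lemma \ref{duality} (3). Lemma \ref{RR} finishes the proof.
\end{proof}

\begin{cor}\label{w2zero}
If $\wt w_2=0$, then $J^3=QJ^2$.
\end{cor}

\begin{proof}
We have $J^3\subseteq Q\wt{J^2}\subseteq QJ$, so $J\subseteq\fkc$ by Lemma \ref{duality} (2). Proposition \ref{key} gives $\wt{J^2}=J^2$, whence $J^3\subseteq QJ^2$.
\end{proof}

The next proof follows the determinant argument of Rossi \cite[Theorem 1.3]{R}, which comes from the solutions of Sally's conjecture in \cite{RV1,W}.

\begin{prop}\label{w2one}
If $w_2\le1$, then $w_i\le1$ for all $i\ge2$, and $\calS$ is Cohen-Macaulay.
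\end{prop}

\begin{proof}
Choose $x\in J$ and $y\in J^2$ with $J^3=QJ^2+(xy)$ and $\m xy\subseteq QJ^2$. By induction,
$$
J^{i+1}=QJ^i+(x^{i-1}y)\qquad(i\ge2),
$$
because $x^{i-1}yJ\subseteq xJ^{i+1}$. In particular $w_i\le1$ for $i\ge2$.

The graded $A[Jt]$-module $M=\bigoplus_{i\ge1}\wt{J^i}/J^i$ has finite length. Since $\wt J=J$,
$$
\nu:=\ell_A(M/(Qt)M)=\sum_{i\ge1}\ell_A\bigl(\wt{J^{i+1}}/(Q\wt{J^i}+J^{i+1})\bigr).
$$
So $M$ can be generated over $\calT$ by $\nu$ homogeneous elements. The determinant trick, applied to multiplication by $xt$, gives $\sigma\in x^\nu+QJ^{\nu-1}$ such that $\sigma\wt{J^i}\subseteq J^{i+\nu}$ for all $i$. (If $\nu=0$, take $\sigma=1$.)

Let $h\ge2$ be least with $J^{h+1}\subseteq Q\wt{J^h}$. Then $\sigma J^{h+1}\subseteq QJ^{h+\nu}$, and hence $x^\nu J^{h+1}\subseteq QJ^{h+\nu}$. Thus $x^{h+\nu-1}y\in QJ^{h+\nu}$, which means $w_{h+\nu}=0$. Therefore
$$
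\sum_{i\ge1}w_i\le n+(h-2)+\nu\le\sum_{i\ge1}\ell_A\bigl((Q\wt{J^i}+J^{i+1})/Q\wt{J^i}\bigr)+\nu=\rho,
$$
where the second inequality uses the choice of $h$. Now apply Fact \ref{fact} (2).
\end{proof}

Let $F$ be the standard graded $k$-algebra with $F_i=J^i/(QJ^{i-1}+\m J^i)$ for $i\ge1$. If $n\ge2$, then $\m$ does not kill $J^2/QJ\cong\rmK_{A/\fkc}$, so $\dim_kF_2\le n-1$. By Macaulay's bound (\cite[Theorem 4.2.10]{BH}), $\dim_kF_2\le2$ implies $\dim_kF_3\le\dim_kF_2$. Hence
\begin{equation*}
\dim_kF_3\le n-1\qquad\text{if } n=2 \text{ or } n=3. \tag{$*$}
\end{equation*}

\begin{lem}\label{nsmall}
If $n\le1$, then $w_2=0$. If $n=2$, then $w_2\le1$.
\end{lem}

\begin{proof}
We may assume $n\ge1$. Since $\ell_A(\m/\fkc)\le1$, Proposition \ref{key} gives $\wt{J^2}=J^2$. As $b$ is superficial, $J^3:_Ab\subseteq\wt{J^2}$, so $J^3\cap(b)=bJ^2$. Put $R=A/(b)$ and $K=a^{-1}IR$. Then $J^3/QJ^2\cong K^3/K^2$.

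The module $K$ is a fractional canonical ideal with $R\subseteq K\subseteq\overline R$, where $\overline R$ is the integral closure of $R$. So $K:K=R$, and $K:(K:Y)=Y$ for every fractional ideal $Y$ (\cite{HK}). Thus $\fkc R=R:K=K:K^2$ and $K^2=K:\fkc R$. Moreover $\fkc K\subseteq R\cap\m\overline R=\m R$. For $s\in\fkc:_A\m$ we get
$$
\fkc\,sK^3\subseteq s\m K^2\subseteq\fkc K^2\subseteq K,
$$
that is, $sK^3\subseteq K^2$. If $n=1$, take $s=1$ to obtain $w_2=0$. If $n=2$, then $\fkc:_A\m=\m$, so $w_2=\dim_kF_3\le1$ by $(*)$.
\end{proof}

\section{Hilbert coefficients and Goto rings}\label{sec4}

We return to Setup \ref{setup}, with $d>0$ and $k$ arbitrary.

\begin{thm}\label{main1}
One has $n\le\rho$, and $\rho\le\rme_2(J)$ if $d\ge2$. The following conditions are equivalent.
\begin{enumerate}
\item $A$ is a Goto ring with respect to $Q$, that is, $J^3=QJ^2$.
\item $\rho=n$, that is, $\rme_1(J)=\rme_0(J)-\ell_A(A/J)+\ell_A(A/\fkc)$.
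\item $\calS\cong\rmK_{A/\fkc}[X_1,\dots,X_d](-1)$ as graded $\calT$-modules.
\end{enumerate}
If $d\ge2$, they are also equivalent to the following.
\begin{enumerate}
\item[(4)] $\rme_2(J)=\rme_1(J)-\rme_0(J)+\ell_A(A/J)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $A'$ and $J'$ as in Lemma \ref{reduce}, and let $\wt w_i$ refer to $J'$. By Lemma \ref{RR},
$$
n\le\wt w_1\le\sum_{i\ge1}\wt w_i=\rho\le\sum_{i\ge1}i\,\wt w_i=\rme_2(J').
$$
This proves the inequalities.

$(1)\Rightarrow(2),(3),(4)$. Here $\sum_iw_i=n\le\rho$. By Fact \ref{fact} (2), $\rho=n$ and $\calS$ is Cohen-Macaulay. Lemmas \ref{filtration} and \ref{duality} (2) give (3) and (4).

$(3)\Rightarrow(1)$. The module $\calS$ is generated in degree one, so $J^3=QJ^2$.

$(2)$ or $(4)\Rightarrow(1)$. Either condition forces $\wt w_2=0$. Hence $J'^{\,3}=Q'J'^{\,2}$ by Corollary \ref{w2zero}. As above, $\rho=n$ and $\calS_{Q'}(J')$ is Cohen-Macaulay. Then $\calS$ is Cohen-Macaulay by Lemma \ref{reduce} (3). So $\sum_iw_i=\rho=w_1$, and $w_2=0$.
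\end{proof}

The exact sequences of \cite[Theorem 10.8]{E} are obtained from (3) by filtering $\rmK_{A/\fkc}$ by the powers of $\m$. The next corollary is known for $d=1$ (\cite{GMP}, \cite[Theorem 3.7]{CGKM}).

\begin{cor}
If $\rho\le2$, then $A$ is a $\rho$-Goto ring with respect to $Q$.
\end{cor}

\begin{proof}
By Theorem \ref{main1} we need $\rho=n$, and by Lemma \ref{reduce} we may work in Setup \ref{setup2}. If $\rho\ne n$, then $n\le1$. Lemma \ref{nsmall} gives $w_2=0$, so $\rho=n$ by Theorem \ref{main1}, a contradiction.
\end{proof}

The corollary fails for $\rho=3$, as $k[[t^4,t^5,t^{11}]]$ shows (\cite[Section 4]{E}).

\section{Cohen-Macaulay Sally modules}\label{sec5}

We keep Setup \ref{setup}.

\begin{thm}\label{main2}
Suppose that one of the following conditions holds.
\begin{enumerate}
\item $n\le2$.
\item $\rho\le n+1$.
\item $\rho\le5$.
\end{enumerate}
Then $\calS$ is Cohen-Macaulay. Equivalently, $\depth\gr_J(A)\ge d-1$.
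\end{thm}

\begin{proof}
By Lemma \ref{reduce} we may work in Setup \ref{setup2}. By Proposition \ref{w2one} we may assume $w_2\ge2$. Then $n\ge3$ by Lemma \ref{nsmall}, so (1) does not hold. Also $\wt w_2\ge1$ by Corollary \ref{w2zero}. If (2) held, Lemma \ref{RR} would give $\wt{J^2}=J^2$ and $\wt w_2=1$, and then $w_2\le\wt w_2=1$. So (2) does not hold either. Hence
$$
n=3,\qquad\rho=5.
$$
By Fact \ref{fact} (2), it suffices to show that $w_2=2$ and $w_3=0$.

Suppose first that $\wt{J^2}=J^2$. Then $2\le w_2\le\wt w_2\le\rho-n=2$. So $w_2=2$, $\wt{J^3}=J^3$, and $\wt w_3=0$. Therefore $J^4\subseteq Q\wt{J^3}=QJ^3$.

Now suppose that $\wt{J^2}\ne J^2$. Then $\wt w_1=4$, $\wt w_2=1$, and $\wt w_3=0$. Write $\wt{J^2}=J^2+(z)$, where $z\in J$. Proposition \ref{key} gives
\begin{equation}\label{V2}
\ell_A((J+\fkc)/\fkc)\ge2,
\end{equation}
so $\m=J+\fkc$. By Lemma \ref{duality} (2), $J^3\not\subseteq QJ$, and hence $J^3\not\subseteq Q\wt{J^2}$. As $\wt w_2=1$, this gives
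$$
\wt{J^3}=J^3+Qz\subseteq J^2.
$$
Thus $J^4\subseteq Q\wt{J^3}\subseteq QJ^2$, and $\m J^3\subseteq J^4+\fkc J^3\subseteq QJ^2$. So $F_3=J^3/QJ^2$, and $w_2=2$ by $(*)$.

The natural map $\varphi:F_3\to\wt{J^3}/Q\wt{J^2}\cong k$ is surjective. Its kernel has dimension one, and is spanned by the class $\xi$ of an element $qz\in J^3$ with $q\in Q$. We have
$$
J\,qz\subseteq q\wt{J^3}=qJ^3+Q\,qz\subseteq QJ^3,
$$
so $F_1\xi=(0)$.

Assume that $F_4\ne(0)$, and take a nonzero linear form $\psi$ on $F_4$. For $f\in F_1$, the form $g\mapsto\psi(fg)$ on $F_3$ kills $\xi$, so it equals $\lambda(f)\varphi$ for some $\lambda(f)\in k$. The form $\lambda$ is linear, and it is nonzero because $F_4=F_1F_3$. Choose $f_0$ with $\lambda(f_0)=1$. For $f\in\Ker\lambda$ and $g\in F_2$,
$$
\varphi(fg)=\psi(f_0fg)=\lambda(f)\varphi(f_0g)=0.
$$
So the preimage $L$ of $\Ker\lambda$ in $J$ satisfies $LJ^2\subseteq Q\wt{J^2}\subseteq QJ$. Then $L\subseteq\fkc$ by Lemma \ref{duality} (2). Since $\ell_A(J/L)=1$, this contradicts \eqref{V2}. Hence $F_4=(0)$, and $w_3=0$ by Nakayama's lemma.
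\end{proof}

For $\rho=n$, the following is the Hilbert function found in \cite[Corollary 10.9]{E}.

\begin{cor}\label{hilb}
Under any of the conditions of Theorem \ref{main2}, the sequence $(w_1,w_2,\dots)$ is
$$
(n,\underbrace{1,\dots,1}_{\rho-n},0,\dots)\qquad\text{or}\qquad(3,2,0,\dots).
$$
The module $\calS$ has a finite filtration by graded $\calT$-submodules whose quotients are $w_i$ copies of $\calB(-i)$ for each $i\ge1$. For all $m\ge0$,
\begin{align*}
\ell_A(A/J^{m+1})={}&\rme_0(J)\binom{m+d}{d}-[\rme_0(J)-\ell_A(A/J)]\binom{m+d-1}{d-1}\\
&-\sum_{i=1}^mw_i\binom{m-i+d-1}{d-1}.
\end{align*}
\end{cor}

\begin{proof}
We have $\sum_iw_i=\rho$. By Fact \ref{fact} (2), all the inequalities in Lemma \ref{reduce} (2) are therefore equalities, and we may compute the $w_i$ in Setup \ref{setup2}. If $w_2\le1$, Proposition \ref{w2one} gives the first sequence. Otherwise the proof of Theorem \ref{main2} gives the second. To get the filtration, refine that of Lemma \ref{filtration} by composition series of the modules $J^{i+1}/QJ^i$. The formula follows from Lemma \ref{filtration} and Fact \ref{fact} (1).
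\end{proof}

\section{Examples arising from idealizations}\label{sec6}

We now show that the bounds on $\rho$ in Theorem \ref{main2} cannot be improved. The ring $R$ below is modeled on Wang's example \cite[Example 3.10]{CPR}. We use an idealization to turn an ideal of $R$ into a canonical ideal, in the spirit of \cite[Section 6]{GMP} and \cite[Section 5]{E}.

Fix a field $k$ and integers $d\ge2$, $r\ge3$, $s\ge0$. Let $P=k[[a,b_2,\dots,b_d]]$, with maximal ideal $\n$, and let $\fkb=(b_2,\dots,b_d)P$. We agree that $\n^i=P$ for $i\le0$. Let $R$ be the free $P$-module with basis
$$
1,\qquad x_j,\ x_j^2\ \ (2\le j\le d),\qquad y_1,\dots,y_r,\qquad u_l,\ v_l\ \ (1\le l\le s).
$$
Define a commutative multiplication with identity $1$ by
$$
x_j\cdot x_j=x_j^2,\qquad x_j\cdot x_j^2=ab_jy_r,\qquad y_iy_{i'}=ay_{i+i'}\ \ (i+i'\le r),\qquad u_l^2=av_l,
$$
all other products of two basis elements different from $1$ being zero. A product of three such elements, however bracketed, vanishes unless it is $x_jx_jx_j$ or $y_iy_{i'}y_{i''}$. In these cases the bracketings agree. So $R$ is a local $P$-algebra, and its basis elements other than $1$ are nilpotent.

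Let $N$ be the ideal of $R$ generated by $y_1$ and all $x_j$, $u_l$. Put $I_0=aR+N$. This ideal is $P$-free with basis
$$
a,\quad x_j,\ x_j^2,\quad y_1,\ ay_2,\dots,ay_r,\quad u_l,\ av_l.
$$
Let $W=\Hom_P(R,P)$ and $M=\Hom_P(I_0,P)$. Restriction embeds $W$ in $M$, and $I_0M\subseteq W$. We set
$$
A=R\ltimes M,\qquad I=I_0\times W,\qquad Q=\n A,\qquad J=I+Q.
$$

\begin{thm}\label{example}
The ring $A$ is Cohen-Macaulay of dimension $d$, the ideal $I$ is canonical, and $J$ is an extended canonical ideal with $J^{r+1}=QJ^r$. Moreover,
$$
n=2d+s,\qquad\rho=n+r-1,\qquad\depth\gr_J(A)=0.
$$
\end{thm}

\begin{proof}
The local ring $A$ is finite and free over $P$, hence Cohen-Macaulay, and $I$ is a proper ideal of $A$. Define $\tau:I\to P$ by $\tau(x,g)=g(1)$. For $(c,f)\in A$ we have
$$
\tau\bigl((c,f)(x,g)\bigr)=g(c)+f(x).
$$
This is a perfect pairing $A\times I\to P$, so $I\cong\Hom_P(A,P)=\rmK_A$ as an $A$-module. We have $a\in I$, and $J$ is generated by $Q$ and nilpotent elements. So $Q$ is a reduction of $J$.

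Put $J_0=\n R+N$. Then $J=J_0\times(W+\n M)$. From $I_0M\subseteq W$ we get, by induction on $m$,
$$
IJ^m=I_0J_0^m\times J_0^mW.
$$
We compute both factors. For the first,
$$
I_0J_0^m=a\n^mR+\sum_{i=1}^{m+1}\n^{m+1-i}N^i,
$$
and $N^i$ is generated by $x_j^i$, $u_l^i$, and $y_1^i$, where $y_1^i=a^{i-1}y_i$ for $i\le r$. For the second, let $\{e^*\}$ be the dual basis of $W$. The product of one of $x_j,y_1,u_l$ with a basis element $e$ of $R$ lies in $\n R$, except when $e=1$ or the product is $x_j\cdot x_j$. Hence
$$
J_0W=\n W+P1^*+\sum_jPx_j^*.
$$
Also $Nx_j^*=P1^*$ and $N1^*=(0)$. It follows that $IJ^m$ and $IQ^m=\n^mI$ are direct sums of submodules $\mathfrak a_e\,e$, with the following ideals $\mathfrak a_e$ of $P$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
e& IJ^m& IQ^m\\ \hline
x_j^2&\n^{m-1}&\n^m\\
y_i\ (2\le i<r)&a\n^m+a^{i-1}\n^{m+1-i}&a\n^m\\
y_r&a\n^m+a^{r-1}\n^{m+1-r}+a\fkb\,\n^{m-2}&a\n^m\\
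v_l&a\n^{m-1}&a\n^m\\
x_j^*&\n^{m-1}&\n^m\\
1^*&\n^{m-2}&\n^m
\end{array}
$$
At every other basis element the two ideals are equal. For $m\ge r-1$, the entry of $IJ^m$ at $y_r$ equals $a\n^{m-1}$. The table shows that $IJ^r=\n IJ^{r-1}$, so $J^{r+1}=QJ^r$.

Recall that $\calS_m\cong IJ^m/IQ^m$. For $m=1$, each of $x_j^2$, $y_2$, $v_l$, $x_j^*$, and $1^*$ contributes length one, and nothing else contributes. Thus $n=2d+s$. For $m\gg0$, the element $1^*$ contributes a polynomial in $m$ with leading term $2m^{d-1}/(d-1)!$. Each of the other $2(d-1)+(r-1)+s$ elements in the table contributes one with leading term $m^{d-1}/(d-1)!$. Hence $\rho=2d+s+r-1$.

Finally, let $z=(a^{r-2}y_r,0)\in I\cap J^{r-2}$. By the table, $z\notin IJ^{r-2}=I\cap J^{r-1}$. On the other hand, $a^{r-2}y_rJ_0=a^{r-2}\n y_r$. For $f\in M$ we have $(ay_r)f=f(ay_r)1^*$, so $a^{r-2}y_rM\subseteq\n^{r-3}1^*$. The table now gives $zJ\subseteq IJ^{r-1}\subseteq J^r$. So the initial form of $z$ is a nonzero element of $\gr_J(A)$ killed by all elements of positive degree, and $\depth\gr_J(A)=0$.
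\end{proof}

The smallest case $d=2$, $r=3$, $s=0$ has $n=4$, $\rho=6$, and $J^4=QJ^3$. With $r=3$ and $d$ arbitrary, the depth of $\gr_J(A)$ is zero although $\rho=n+2$.

\begin{cor}\label{sharp}
Let $d\ge2$, $n\ge4$, and $\rho\ge n+2$ be integers. There is a $d$-dimensional Cohen-Macaulay local ring with an extended canonical ideal $J=I+Q$ such that $\ell_A(J^2/QJ)=n$, $\rank\calS_Q(J)=\rho$, and $\calS_Q(J)$ is not Cohen-Macaulay. In particular, for $d\ge2$, all Sally modules of rank $\rho$ of extended canonical ideals in dimension $d$ are Cohen-Macaulay if and only if $\rho\le5$.
\end{cor}

\begin{proof}
Take the two-dimensional ring of Theorem \ref{example} with $s=n-4$ and $r=\rho-n+1$, and adjoin $d-2$ variables as in the proof of Lemma \ref{reduce}. The invariants $n$ and $\rho$ do not change, and the associated graded ring has depth $d-2$. By Fact \ref{fact} (2), the Sally module is not Cohen-Macaulay. The last assertion follows by taking $n=4$ and using Theorem \ref{main2}.
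\end{proof}

\begin{rem}
Theorem \ref{main2} and Corollary \ref{sharp} decide, for every pair $(n,\rho)$ except those with $n=3$ and $\rho\ge6$, whether the Sally module must be Cohen-Macaulay. We have neither a proof nor a counterexample for the remaining pairs. Our examples are not reduced, and we do not know whether the bound $5$ is also optimal among integral domains.
\end{rem}

\end{document}
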